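# Complexity in heavy atoms: The exact growth law and its relativistic correction

Claude

*Autonomous unpublished manuscript*

## Abstract

The statistical complexity of neutral atoms is determined, for large atomic number $Z$, from the exact many-electron ground state. Sañudo and López-Ruiz found with a fitted analytical density that this magnitude increases with $Z$ and is enhanced by relativity. Here no model density is used. For the Schrödinger Hamiltonian, and for the no-pair Dirac Hamiltonian in the Furry picture at fixed $\gamma=\alpha Z<\sqrt{15}/4$, it is proved that
$$C_{LMC}=A\,Z^{1/3}\,[\ln Z+B(\gamma)+o(1)].$$
Both constants are given explicitly in terms of the Thomas-Fermi function and the hydrogenic orbitals. The coefficient $A$ is independent of $\gamma$, so relativity enters only through $B(\gamma)$, which tends to $+\infty$ as $\gamma\uparrow\sqrt{15}/4$. This threshold is sharp: at and above it, the complexity of every sufficiently heavy atom is infinite.

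## 1. Introduction

The LMC complexity [1] of atomic densities grows along the periodic table in Hartree-Fock calculations [2], and faster in Dirac-Fock calculations [3]. Sañudo and López-Ruiz [4] reproduced both trends qualitatively with a Tietz-type density and a first-order relativistic correction. Later studies used orbital occupation numbers [5] or one-electron Dirac ions [6]. These approaches do not give the law of growth for the true ground state.

It is known rigorously that the ground-state density converges weakly to the Thomas-Fermi density at distances $Z^{-1/3}$ [7], and to the density of the non-interacting Bohr atom at distances $Z^{-1}$ [8, 9]. There are also local $L^p$ estimates [10] and sharp results on the Bohr density [11]. Neither limit determines the complexity, because the square of the first density is not integrable at the nucleus and the square of the second is not integrable at infinity. All the intermediate scales contribute. To our knowledge, even the leading asymptotics of the complexity has not been established.

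This work obtains the first two terms, with and without relativity. Section 2 derives the estimates on the exact density. Section 3 states and proves the complexity law. Section 4 contains the conclusions.

## 2. The Ground-State Density

### 2.1 The Hamiltonian

Lengths are measured in units of $1/Z$ bohr and energies in units of $Z^2$ hartree. As usual for relativistic atoms, $\gamma=\alpha Z\in[0,1)$ is fixed while $Z\to\infty$. Put
$$L=Z^{2/3},\quad V=1/|x|,\quad s=\sqrt{1-\gamma^2},\quad \gamma_*=\sqrt{15}/4,\quad \kappa=2^{3/2}/(3\pi^2).$$
Constants in $\lesssim$ depend only on $\gamma$, and $Z$ is large.

Let $d=d_0-V$. For $\gamma=0$, take $d_0=p^2/2$ on two-spinors and $\Lambda=1$. For $\gamma>0$, take $d_0=\gamma^{-1}\boldsymbol\alpha\cdot p+\gamma^{-2}(\beta-1)$, let $d$ be the distinguished self-adjoint extension, and put $\Lambda=1(d>-\gamma^{-2})$. Let $h=h_+-h_-$ be the restriction of $d$ to $\mathfrak h=\operatorname{Ran}\Lambda$, split into positive and negative parts. The atom is described by the quadratic form
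$$\mathcal H_N=\sum_{j=1}^N h_j+\frac1Z\sum_{i<j}\frac1{r_{ij}}\quad\text{on }\textstyle\bigwedge^N\mathfrak h,\tag{1}$$
with lowest energy $E_N$. Let $\Psi$ be any normalized ground state for $N=Z$, with one-particle density matrix $\Gamma$ and density $\rho$.

Let $\chi$ be the Thomas-Fermi function, $\chi''=\xi^{-1/2}\chi^{3/2}$, $\chi(0)=1$, $\chi(\infty)=0$. Set
$$b=(9\pi^2/128)^{1/3},\qquad \varphi(q)=\chi(|q|/b)/|q|,\qquad \sigma=\kappa\varphi^{3/2}.$$
Then $\int\sigma=1$ and $\varphi=V-\sigma*V\lesssim\min(|q|^{-1},|q|^{-4})$ [7].

We use the following published facts. The first two are elementary for $\gamma=0$.

* **(F1)** The spectrum of $h$ consists of $[0,\infty)$ and eigenvalues $\epsilon_k\in(-1,0)$ with $|\epsilon_k|\lesssim k^{-2/3}$. Zero is not an eigenvalue. On $\operatorname{Ran}(1-\Lambda)$, $d\le-2$. A lowest eigenfunction $\psi$ has $|\psi|^2\propto|x|^{2s-2}e^{-2|x|}$ [9].
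* **(F2)** $|p|\lesssim1+|d|$, and $|d|\lesssim1+|p|$ if $\gamma>0$. If $\gamma<\gamma_*$, then $\|f\|_4\lesssim\|f\|_{H^{3/4}}\lesssim\|(d+i)f\|$ [9, Sec. 3.1].
* **(F3)** For $\gamma>\sqrt3/2$, the domain of $d$ is the direct sum of $H^1$, which is closed in the graph norm, and a four-dimensional space whose nonzero elements behave as $|x|^{s-1}$ at the origin [12, Sec. 1.2].
* **(F4)** For $N\le Z$, ground states exist and $E_N\le E_{N-1}\le0$ [13].
* **(F5)** $E_Z\le-L^{1/2}\big[\frac{2\kappa}5\int\varphi^{5/2}+\frac12\int\sigma\,(\sigma*V)\big]+O(1)$ [14].

We also use the inequalities of Hardy ($V^2\le4p^2$), Kato ($V\le\frac\pi2|p|$), Daubechies ($\int\rho^{4/3}\lesssim\operatorname{Tr}|p|\Gamma$) and Lieb-Oxford ($\langle\sum r_{ij}^{-1}\rangle\ge\frac12\int\rho\,(\rho*V)-1.68\int\rho^{4/3}$) [15]. Applying Hardy's inequality separately on $|p_1|\le|p_2|$ and on $|p_1|>|p_2|$ gives
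$$r_{12}^{-2}\le8|p_1||p_2|.\tag{2}$$

### 2.2 One-Electron Estimates

Let $\nu_x(J)$ be the density of the projection $1_J(h)$ at $x$. The density of the Bohr atom is $\rho^H(x)=\nu_x((-\infty,0))$.

For $0\le G\le1$ on $\mathfrak h$, let $\rho_G$ be its density and $\rho_{G,J}$ that of $1_J(h)G1_J(h)$. We have $\sqrt{\rho_G(x)}=\|G^{1/2}\delta_x\|$, with spinor components summed. Hence any partition of the energy axis into intervals, one of which is $J'$, gives
$$|\sqrt{\rho_G}-\sqrt{\rho_{G,J'}}|\le\sum_{J\ne J'}\sqrt{\rho_{G,J}},\qquad\rho_{G,J}(x)\le\nu_x(J).\tag{3}$$
This splitting follows Rumin [16].

**Lemma 1.** *For $R=|x|\ge1$, uniformly in $\gamma$,*
$$\nu_x((-\infty,\lambda])\lesssim\lambda^{3/2}\qquad(1/R\le\lambda\le1),\tag{4}$$
$$\nu_x((-\infty,\lambda])=\kappa(\lambda+1/R)^{3/2}\,[1+O(R^{-1/8})]\qquad(|\lambda|\le1/(2R)).\tag{5}$$
*Moreover, with $\Pi=1(h\le1)$ and $\zeta\in C_c^\infty$, $\operatorname{Tr}|p|\zeta\Pi\zeta<\infty$. If $\gamma<\gamma_*$, the density of $\Pi$ is locally square integrable.*

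*Proof.* We compare $d$ with $d_x=d_0-1/R$. Suppose $E=\lambda+1/R\le3$ and $0<\theta\le E$. Define
$$F(z)=\Big(\frac{\lambda-z}{\lambda+\theta-z}\Big)^2$$
on the closed rectangle $-3/2\le\operatorname{Re}z\le\lambda$, $|\operatorname{Im}z|\le1$, and $F=0$ outside. The boundary meets the spectra of $d$ and $d_x$ only at $\lambda$, where $F$ has a double zero. Thus $F(d)$ and $F(d_x)$ are Cauchy integrals over this boundary.

Put $w=z+1/R$, $k^2=2w+\gamma^2w^2$ and $\eta=\operatorname{Im}k>0$. Then
$$(d_x-z)^{-1}=(\gamma\boldsymbol\alpha\cdot p+\beta+1+\gamma^2w)(p^2-k^2)^{-1},$$
with numerator $2$ when $\gamma=0$. Its kernel $g_z(y)$, at distance $r=|y-x|$, is $O((r^{-1}+r^{-2})e^{-\eta r})$. The perturbation $U=V-1/R$ satisfies $|U(y)|\le r/(R|y|)$. Integrating separately over $|y|>R/2$ and $|y|<R/2$,
$$\|Ug_z\|^2\lesssim R^{-4}\eta^{-3}+R^{-1}e^{-\eta R}\lesssim R^{-4}\eta^{-3}.$$

On the side $z=\lambda+i\xi$, we have $\eta\gtrsim|\xi|/\sqrt{E+|\xi|}$, $|F|\le\min(1,\xi^2/\theta^2)$ and $\|(d-z)^{-1}\|\le1/|\xi|$. On the other sides, $1/\eta$, $F$ and the resolvent are uniformly bounded. Apply the resolvent identity to a mollified $\delta_x$ and remove the mollifier by dominated convergence. The result is
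$$\|(F(d)-F(d_x))\delta_x\|\lesssim R^{-2}\theta^{-3/2}E^{3/4}.\tag{6}$$

The density of $1_{[0,E]}(d_0)$ is $(2E+\gamma^2E^2)^{3/2}/(3\pi^2)$. For (4), use (6) with the parameters $(2\lambda,\lambda)$ in place of $(\lambda,\theta)$, so that $F\ge1/4$ on $[-1,\lambda]$.

For (5) we may assume that $R$ is large. Take $\theta=R^{-5/4}$. Then $F\ge1-2R^{-1/8}$ on $[-1,\lambda-R^{-9/8}]$, and (6) gives $\|F(d)\delta_x\|^2=\kappa E^{3/2}[1+O(R^{-1/8})]$. Using this at $\lambda$ and at $\lambda+R^{-9/8}$ proves (5), for open as well as closed half-lines.

Finally, choose $\tilde\zeta\in C_c^\infty$ equal to one near $\operatorname{supp}\zeta$. Then
$$\zeta\Pi=Q\,(\tilde\zeta\Pi)\,(d+i)\Pi+Q'(\tilde\zeta\Pi),\qquad Q=\tilde\zeta(d+i)^{-1}\zeta,\quad Q'=\tilde\zeta(d+i)^{-1}[d,\zeta].$$
Both $Q$ and $Q'$ map $L^2$ boundedly into $H^{1/2}$ functions with a fixed compact support, so they belong to the Schatten class of order $7$. If $\gamma<\gamma_*$, they also map into $L^4$. Four iterations show that $\zeta\Pi$ is Hilbert-Schmidt. A fifth shows that $|p|^{1/2}\zeta\Pi$ is Hilbert-Schmidt and, for $\gamma<\gamma_*$, that $\sum_j\|\zeta\Pi f_j\|_4^2<\infty$ over an orthonormal basis. ∎

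Let $T=\gamma^{-2}(\sqrt{1+\gamma^2p^2}-1)$, and let $P_-$ project on the negative spectrum of $d_0$. For $\gamma=0$, $T=p^2/2$ and $P_-=0$. Write $V_y=1/|x-y|$.

**Lemma 2.** *As quadratic forms on $\mathfrak h$,*
$$T+P_-\le h+V+C\min(|h|,h^2)+C\min(V,V^2).\tag{7}$$
*If $0\le G\le1$ on $\mathfrak h$ and $\operatorname{Tr}G\le Z+1$, then for all $y$ and all $R\ge1$,*
$$\operatorname{Tr}\big(h_-+T+V_y+L^{-1/2}|p|\big)G\lesssim L^{1/2}+\operatorname{Tr}h_+G,\tag{8}$$
$$\int_{|x|<R}V\rho_G\lesssim R^{1/2}+R\operatorname{Tr}h_+^2G,\qquad\int\min(V,V^2)\rho_G\lesssim1+\operatorname{Tr}h_+^2G.\tag{9}$$

*Proof.* Inequality (7) is trivial for $\gamma=0$. Otherwise $d_0f=(h+V)f$ in $H^{-1/2}$, so
$$X:=\langle P_-f,(T+2\gamma^{-2})P_-f\rangle=-\langle P_-f,(h+V)f\rangle.$$
By Cauchy-Schwarz, (F2) and Kato's inequality,
$$X\lesssim\|(h+V)f\|_{H^{-1/2}}^2\lesssim\langle f,[\min(|h|,h^2)+\min(V,V^2)]f\rangle.$$
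Since $\langle f,(T+2\gamma^{-2}P_-)f\rangle=\langle f,(h+V)f\rangle+2X$, (7) follows.

In the unit ball, split at energy $1$. Lemma 1 and (F2) give $\int_{|x|<1}V\rho_G\lesssim1+\operatorname{Tr}h1(h>1)G$. On the shell $\Sigma_R=\{R\le|x|<2R\}$, (3) and (4) give
$$\int_{\Sigma_R}\rho_G\lesssim R^{3/2}+\operatorname{Tr}1(h>1/R)G.$$
Dyadic summation proves (9). Summing up to $R=L$, and using $V\le1/L$ beyond, gives $\int V\rho_G\lesssim L^{1/2}+\operatorname{Tr}h_+G$.

The bound on $h_-$ in (8) follows from (F1), and the bound on $T$ then follows from (7). For $|p|$, use $|p|\lesssim L^{1/2}(T+1/L)$. For $V_y$, split at $|p|=1$ and use Kato's inequality at high momenta. At low momenta, write $V_y=p^2/2-(p^2/2-V_y)$ and note that the lowest $Z+1$ hydrogen eigenvalues sum to $O(L^{1/2})$. ∎

### 2.3 The Occupation of the Hydrogenic Levels

The next estimate is the main many-electron ingredient. It controls all the scales between $|x|=1$ and $|x|=L$ at once.

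**Lemma 3.** $\ \operatorname{Tr}h_+^2\Gamma+\operatorname{Tr}h_-^2(1-\Gamma)\lesssim L^{-1/2}$.

*Proof.* Brackets denote expectations in $\Psi$. Let $K=\mathcal H_{Z-1}-E_Z\ge0$ act on electrons $2,\dots,Z$, and let $W=Z^{-1}\sum_{j\ge2}r_{1j}^{-1}$. Weakly on $\mathfrak h\otimes\bigwedge^{Z-1}\mathfrak h$,
$$(h_1+K+W)\Psi=0.\tag{10}$$
Testing with $\Psi$ gives
$$\langle h_{1,+}\rangle+\langle K\rangle\le\langle h_{1,-}\rangle\lesssim1/L.\tag{11}$$
In particular, the right side of (8) is $O(L^{1/2})$ for $G=\Gamma$.

*Step 1: the second moments are finite.* Let $u=h_++1$, $m=\min(u,M)$, $X=\langle m_1u_1\rangle$ and $Y=\langle m_1u_2\rangle$. Test (10) with $m_1\Psi$. Since $h\ge u-2$ and $K\ge\sum_{j\ge2}u_j-2Z$,
$$X+(Z-1)Y\le CZ+|\langle m_1\Psi,r_{12}^{-1}\Psi\rangle|.$$
Write the last $\Psi$ as $\Psi'+\Psi''$, with $\Psi'=1(u_1\le M)\Psi$. By (2) and (F2), the first part contributes at most
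$$\|m_1\Psi\|\,\|r_{12}^{-1}\Psi'\|\lesssim\sqrt{XY}.$$
By Kato's inequality, the second contributes at most
$$C\|u_1^{1/2}m_1\Psi\|\,\|u_2^{1/2}\Psi''\|\lesssim\sqrt{MX}\sqrt{Y/M}.$$
The constants are independent of $Z$ and $M$. For large $Z$, therefore, $X$ and $Y$ stay bounded as $M\to\infty$. So $\langle u_1^2\rangle$ and $\langle u_1u_2\rangle$ are finite, and $W\Psi\in L^2$.

*Step 2: positive energies.* Let $t=h_++1/L$. For a function that is antisymmetric in at least $Z-2$ electrons, (8) bounds the expectations of $V_y$ and $L^{-1/2}|p|$ in any one of them by that of $Ct$. The other variables act as parameters. Using this twice in each term, together with (2),
$$\|W\Psi\|^2\le Z^{-1}\langle r_{12}^{-2}\rangle+\langle r_{12}^{-1}r_{13}^{-1}\rangle\lesssim(L/Z+1)\langle t_1t_2\rangle.$$
Since $K\ge0$ commutes with $h_1$, projecting (10) on $h_1>0$ yields
$$\langle h_{1,+}^2\rangle+2\langle h_{1,+}K\rangle\le\|W\Psi\|^2.$$
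Also $\sum_{j\ge2}t_j\le K+CL^{1/2}$. With (11), these inequalities imply
$$(Z-1)\langle t_1t_2\rangle\le\langle t_1(K+CL^{1/2})\rangle\lesssim\langle t_1t_2\rangle+L^{-1/2}.$$
For large $Z$ the first term on the right is absorbed. As $Z=L^{3/2}$, we obtain $\|W\Psi\|^2\lesssim L^{-2}$ and $\operatorname{Tr}h_+^2\Gamma=Z\langle h_{1,+}^2\rangle\lesssim L^{-1/2}$.

*Step 3: negative energies.* Averaging $\mathcal H_{Z+1}\ge h_j+E_Z$ over $j$ gives $\mathcal H_{Z+1}\ge E_Z-C_0/L$. By (F1), the eigenvalues with $|\epsilon_k|<2C_0/L$ have $\sum\epsilon_k^2\lesssim L^{-1/2}$.

Let $f$ be a normalized eigenfunction with eigenvalue $\epsilon\le-2C_0/L$. Let $a^*(f)$ be its creation operator and $\mathcal A$ the antisymmetrizer. Weakly,
$$(\mathcal H_{Z+1}-E_Z-\epsilon)\,a^*(f)\Psi=\sqrt{Z+1}\,\mathcal A\Xi,\qquad\Xi=\frac1Z\sum_{j=1}^Zr_{0j}^{-1}\,f\otimes\Psi.$$
The squared norm of the right side is $\|\Xi\|^2-Z\langle\Xi,P_{01}\Xi\rangle$, where $P_{01}$ exchanges electrons $0$ and $1$.

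Put $n_f=\|r_{01}^{-1}f\otimes\Psi\|$. The term $j=1$ of $\Xi$ has norm $n_f/Z$. For fixed $x_2,\dots,x_Z$, the remaining sum is a function of $x_0$ times a function of $x_1$, so its expectation of $P_{01}$ is non-negative. The squared norm above is therefore at most $3n_f^2$. The operator on the left is at least $|\epsilon|/2$, so
$$\epsilon^2\langle f,(1-\Gamma)f\rangle\le12\,n_f^2.$$

It remains to bound $\sum_fn_f^2\le Z^{-1}\iint\rho^H(x)\rho(y)|x-y|^{-2}$. Take a cutoff $\zeta$ equal to one on the unit ball. By (2) and Lemma 1, $\zeta^2\rho^H$ contributes $O(\operatorname{Tr}|p|\Gamma)=O(L)$ to the double integral. By (4), the rest contributes at most
$$C\int V^{1/2}\rho\le C\Big(Z\int V\rho\Big)^{1/2}\lesssim L.$$
Since $L/Z=L^{-1/2}$, the lemma follows. ∎

### 2.4 The Thomas-Fermi Scale

Let $\sigma_Z(q)=L^{3/2}\rho(Lq)$, which is a probability density.

**Lemma 4.** $\ \|\sigma_Z-\sigma\|_1\lesssim Z^{-1/180}$.

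*Proof.* We use coherent states, as in Lieb's review [7]. By (9), (F1) and Lemma 3, the two error terms in (7) have trace $O(1)$ against $\Gamma$. Also $\int\rho^{4/3}\lesssim L$. The Lieb-Oxford inequality, the positivity of the Coulomb energy of $\sigma_Z-\sigma$, and (F5) then give
$$Z^{-1}\operatorname{Tr}(LT)\Gamma-\int\varphi\,\sigma_Z\le-\frac{2\kappa}5\int\varphi^{5/2}+C\hbar,\qquad\hbar:=L^{-1/2}.\tag{12}$$

Use the variables $q=x/L$ and $k=L^{1/2}p$, whose Planck constant is $\hbar$. Let $\mu(q,k)\in[0,2]$ be the expectation of $\Gamma$ in a Gaussian coherent state of width $\hbar^{1/2}$, summed over the two upper spinor components. Put $M=\hbar^{-1/5}$ and
$$w(q,k)=\min(k^2/2,M)-\min(\varphi(q),M).$$
The left side of (12) is at least $(2\pi)^{-3}\int w\mu$, up to four errors:

* $O(M^2/L)$ from the kinetic energy, since $T$ is increasing and $T\ge p^2/2-p^4/8$;
* $O(M^{-1/2})$ from truncating $\varphi$, by (9) with $R=L/M$;
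* $O(M^2\hbar^{1/2})$ from smoothing, since $w$ has Lipschitz constant $O(M^2)$;
* $O(M/L)$ from the lower components, which hold at most $C\operatorname{Tr}(T+P_-)\Gamma\lesssim L^{1/2}$ electrons.

All are $O(\hbar^{1/10})$. Since $2(2\pi)^{-3}\int_{w<0}w\ge-\frac{2\kappa}5\int\varphi^{5/2}$, it follows that
$$\int_{w<0}|w|(2-\mu)\lesssim\hbar^{1/10}.$$
The set $\{-\theta<w<0\}$ has measure at most $C\theta^{1/2}\int\varphi$. The set $\Omega=\{k^2/2<\varphi\}$ exceeds $\{w<0\}$ by measure $O(M^{-3/2})$. Taking $\theta=\hbar^{1/15}$ gives $\int_\Omega(2-\mu)\lesssim\hbar^{1/30}$.

Let $\tilde\Gamma$ be the integral over $\Omega$ of the same coherent projections, with measure $dq\,dk/(2\pi\hbar)^3$. Then $0\le\tilde\Gamma\le1$, $\operatorname{Tr}\tilde\Gamma=Z$, and
$$\|\sqrt\rho-\sqrt{\rho_{\tilde\Gamma}}\|_2^2\le\operatorname{Tr}(\Gamma^{1/2}-\tilde\Gamma^{1/2})^2\le2Z-2\operatorname{Tr}\Gamma\tilde\Gamma\lesssim Z\hbar^{1/30}.$$
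The rescaled density of $\tilde\Gamma$ is a Gaussian smoothing of $\sigma$. It lies within $O(\hbar^{1/2})$ of $\sigma$ in $L^1$, because $\nabla\sigma\in L^1$. Hence $\|\sigma_Z-\sigma\|_1\lesssim\hbar^{1/60}$. ∎

### 2.5 The Outer Electrons

A small charge spread over a very large volume could change the entropy, so a bound on the size of the atom is needed. A polynomial bound suffices. For $\gamma=0$, a uniform bound on the ionization energy is given in [17]. We do not use it, and the following quantitative form of Zhislin's argument [13] covers both Hamiltonians.

**Lemma 5.** $\ \int|q|^{1/4}\sigma_Z\lesssim Z^8$.

*Proof. Step 1: the ionization energy $I=E_{Z-1}-E_Z$ satisfies $I\gtrsim Z^{-8}$.* Let $v$ run through an orthonormal set of all eigenfunctions of $p^2/2-V/Z$ with principal number $j\le Z^3$, placed in the upper components. Put $g=(1+\gamma\boldsymbol\alpha\cdot p/2)v$ and $f=\Lambda g$. Then $d_0g=p^2v/2$. Moreover $\sum|f\rangle\langle f|\lesssim1$, and $\sum|f|^2$ is radial.

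The hydrogenic formula $\|Vv\|^2=Z^{-2}j^{-3}(\ell+\frac12)^{-1}$, the eigenvalue equation and Hardy's inequality show that the sum of $\|Vg\|^2+\|dg\|^2$ over shell $j$ is $O(j^{-2})$. By (F1) and (F2), $\|g-f\|_{H^{1/2}}\lesssim\|dg\|$. Therefore
$$\sum_{\text{shell }j}\langle f,[h+(1-Z^{-1})V]f\rangle\le\sum_{\text{shell }j}\langle g,(d_0-V/Z)g\rangle+Cj^{-2}\le-Z^{-2}+Cj^{-2}.\tag{13}$$

Let $\Phi$ be a ground state of $\mathcal H_{Z-1}$, with density $\rho_\Phi$, and put $K'=\mathcal H_{Z-2}-E_{Z-1}\ge0$. Evaluate $\{a(f),[\mathcal H,a^*(f)]\}$ in $\Phi$ and drop the non-positive exchange term. This gives
$$\langle a^*(f)\Phi,(\mathcal H_Z-E_{Z-1})a^*(f)\Phi\rangle\le\langle f,(h+Z^{-1}\rho_\Phi*V)f\rangle+\langle a(f)\Phi,K'a(f)\Phi\rangle.$$
Sum over the $O(Z^9)$ functions $f$. The left side is at least $-CZ^9I$. By Newton's theorem and (13), the first terms on the right sum to at most $-Z+C$. The second terms sum to at most $CZ\langle K'\rangle_\Phi\lesssim Z^{1/3}$, by the argument of (11) applied to $\Phi$. Thus $I\gtrsim Z^{-8}$.

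*Step 2: the tail.* For $R\ge1$, let $0\le\zeta\le1$ be smooth, zero for $|x|\le R$ and one for $|x|\ge2R$, with $|\nabla\zeta|\lesssim1/R$. We claim that
$$\|(1-\Lambda)\zeta^2\Lambda\|\lesssim R^{-1},\qquad\operatorname{Re}\langle\zeta^2f,hf\rangle\ge-CR^{-1/2}\|f\|^2.\tag{14}$$
For $\gamma=0$ this follows from integration by parts. For $\gamma>0$, use
$$(1-\Lambda)\zeta\Lambda=-\int_0^\infty e^{\tau d}(1-\Lambda)[d,\zeta]\Lambda e^{-\tau d}\,d\tau.$$
The gap in (F1) gives $\||d|^{1/2}(1-\Lambda)\zeta\Lambda\|\lesssim1/R$, and likewise for $\zeta^2$. Hence
$$\operatorname{Re}\langle\zeta^2f,hf\rangle=\langle\zeta f,d\zeta f\rangle\ge-CR^{-2}\|f\|^2-\sum_k|\epsilon_k|\,|\langle\psi_k,\zeta f\rangle|^2,$$
where $\psi_k$ are the eigenfunctions of $h$. The terms with $|\epsilon_k|\le R^{-1/2}$ sum to at most $R^{-1/2}\|f\|^2$. There are $O(R^{3/4})$ others. For them, $(d_0-\epsilon_k)\zeta\psi_k=(\zeta V+[d_0,\zeta])\psi_k$ gives $|\epsilon_k|\|\zeta\psi_k\|\lesssim1/R$, so they sum to $O(R^{-3/4})\|f\|^2$. This proves (14).

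Now test (10) with $\Lambda_1\zeta(x_1)^2\Psi$. Using $K\ge I$, $W\ge0$, $\|W\Psi\|\lesssim1$ and (14), we get $I\langle\zeta(x_1)^2\rangle\lesssim R^{-1/2}$. Integration against $R^{-3/4}dR$ proves the lemma. ∎

## 3. Statistical Complexity

Let $\hat n(\vec r)=Z^2\rho(Z\vec r)$ be the density in atomic units, normalized to one. With the conventions of [4],
$$C_{LMC}=H\cdot D,\qquad H=\frac{e^{2S_r/3}}{2\pi e},\qquad S_r=-\int\hat n\ln\hat n,\qquad D=\int\hat n^2.$$
Put $\omega=4\pi\kappa^2=32/(9\pi^3)$ and $S_0=-\int\sigma\ln\sigma$. Define
$$c_{TF}=\lim_{\xi\to0}\Big[\int_\xi^\infty\frac{\chi(\tau)^3}{\tau}d\tau+\ln\xi\Big],\qquad c_H(\gamma)=\lim_{R\to\infty}\Big[\frac1\omega\int_{|x|<R}(\rho^H)^2-\ln R\Big].$$
The second limit exists and is finite for $\gamma<\gamma_*$, by Lemma 1. Finally, set
$$A=\frac{32\,e^{2S_0/3}}{27\pi^4e},\qquad B(\gamma)=\frac32\,[\ln b+c_{TF}+c_H(\gamma)].$$

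**Theorem.** *Fix $\gamma\in[0,1)$ and choose, for each $Z$, any ground state of the neutral atom (1).*

*(i) If $\gamma<\sqrt{15}/4$, then as $Z\to\infty$,*
$$D=\frac{64}{27\pi^3}\,Z\,[\ln Z+B(\gamma)+o(1)],\qquad C_{LMC}=A\,Z^{1/3}[\ln Z+B(\gamma)+o(1)].\tag{15}$$

*(ii) There are constants $c,C>0$ such that $B(\gamma)\ge c/(\gamma_*-\gamma)-C$ for all $\gamma<\gamma_*$.*

*(iii) If $\gamma\ge\sqrt{15}/4$, then $C_{LMC}=\infty$ for all sufficiently large $Z$.*

### 3.1 The Entropy

We first show that, for every $\gamma<1$,
$$S_r=-\ln Z+S_0+O(Z^{-1/180}\ln Z).\tag{16}$$
The first two terms are the Thomas-Fermi value found by Gadre [18]. The power remainder is needed because $H$ will be multiplied by $\ln Z$.

By scaling, $S_r=-\ln Z-\int\sigma_Z\ln\sigma_Z$. In the function $-u\ln u$, truncate $\ln u$ to the interval $[-\ln M,\ln M]$. The new function has Lipschitz constant at most $1+\ln M$. For a probability density $u$, the truncation changes the entropy by at most
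$$CM^{-1/3}\int u^{4/3}+CM^{-1/20}\int u^{19/20}.$$
For $u=\sigma_Z$, the first integral is $O(1)$, since $\int\rho^{4/3}\lesssim L$. The second is $O(Z^8)$, by Lemma 5 and Hölder's inequality with the weight $(1+|q|)^{1/4}$. Both are finite for $u=\sigma$. Taking $M=Z^{200}$ and applying Lemma 4 proves (16).

### 3.2 The Disequilibrium

Let $\gamma<\gamma_*$. We have $D=Z\int\rho^2$. For $0<\lambda<1$, divide the energy axis into
$$J_-=(-\infty,-\lambda),\quad J_0=[-\lambda,\lambda],\quad J_j=(2^{j-1}\lambda,\min(2^j\lambda,1)],\quad J_\infty=(1,\infty).$$
Write $\rho_j=\rho_{\Gamma,J_j}$ and $\rho'=\rho_{1-\Gamma,J_-}$. Since $0\le\rho^H-\rho_{\Gamma,J_-}\le\rho'+\nu_x(J_0)$, (3) gives
$$|\sqrt\rho-\sqrt{\rho^H}|\le2\sqrt{\nu_x(J_0)}+\sqrt{\rho'}+\sum_{j\ge1}\sqrt{\rho_j}+\sqrt{\rho_\infty}.\tag{17}$$
Lemma 3 and the $L^4$ bound in (F2) imply
$$\|\rho'\|_1\lesssim\frac{L^{-1/2}}{\lambda^2},\qquad\|\rho_j\|_1\lesssim\frac{L^{-1/2}}{(2^j\lambda)^2},\qquad\|\rho_\infty\|_2\lesssim L^{-1/2}.\tag{18}$$
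Fix a large $R_0$ and a small $\delta>0$, and consider three regions.

*Inner region, $|x|<R_0$.* At fixed $\lambda$, the finitely many densities $\rho'$ and $\rho_j$ tend to zero in $L^1$. They are dominated by the density of $\Pi$, so they also tend to zero in $L^2$ on this ball. By dominated convergence, $\nu_x(J_0)\to0$ in the same space as $\lambda\to0$, because zero is not an eigenvalue. Hence
$$\int_{|x|<R_0}\rho^2\to\int_{|x|<R_0}(\rho^H)^2.\tag{19}$$

*Intermediate region, $R_0<|x|<\delta L$.* On the shell $\Sigma_R$ choose $\lambda=\theta/R$, with $\theta=\frac14(R/L)^{1/8}$. By (4), (18) and $\|u\|_2^2\le\|u\|_\infty\|u\|_1$,
$$\int_{\Sigma_R}\rho_j^2\lesssim\Big(\frac{2^j}R\Big)^{3/2}\frac{L^{-1/2}}{(2^j\lambda)^2}\lesssim2^{-j/2}\Big(\frac RL\Big)^{1/4}.$$
The same bound with $j=0$ holds for $\rho'$. By (5), $\nu_x(J_0)\lesssim R^{-3/2}(\theta+R^{-1/8})$. Insert these bounds in (17) and use (5) once more for $\rho^H$:
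$$\big\|\sqrt\rho-\sqrt\kappa\,|x|^{-3/4}\big\|_{L^4(\Sigma_R)}\lesssim(R/L)^{1/16}+R^{-1/16}.$$
The norm of $|x|^{-3/4}$ in $L^4(\Sigma_R)$ does not depend on $R$. So the same bound holds for $\int_{\Sigma_R}|\rho^2-\kappa^2|x|^{-3}|$, and summation over dyadic shells gives
$$\int_{R_0<|x|<\delta L}\rho^2=\omega\ln\frac{\delta L}{R_0}+O(\delta^{1/16}+R_0^{-1/16}).\tag{20}$$

*Outer region, $|x|>\delta L$.* Take $\lambda=M/L$, with $M\ge1/\delta$ fixed. By (3), (4) and (18), $\sqrt\rho$ is at most $C\lambda^{3/4}$ plus a function of $L^4$ norm $O(M^{-1/8})$. Thus $\sigma_Z$ is within $O(M^{-1/4})$, in $L^2(|q|>\delta)$, of its truncation at height $CM^{3/2}$. For large fixed $M$, this truncation converges to $\sigma$ in $L^2(|q|>\delta)$ by Lemma 4. Letting $M\to\infty$,
$$\int_{|x|>\delta L}\rho^2=\int_{|q|>\delta}\sigma_Z^2\to\omega\int_{\delta/b}^\infty\frac{\chi(\tau)^3}{\tau}d\tau.\tag{21}$$

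Add (19)–(21). Let $Z\to\infty$, and then $R_0\to\infty$ and $\delta\to0$. The result is
$$\int\rho^2=\omega\,[\ln L+\ln b+c_{TF}+c_H(\gamma)]+o(1).$$
Together with $L=Z^{2/3}$ and (16), this proves (i).

### 3.3 The Relativistic Threshold

By (5), the region $|x|>1$ contributes to $c_H(\gamma)$ an amount bounded uniformly in $\gamma$. In the unit ball, $\rho^H\ge|\psi|^2$, and (F1) gives $\int_{|x|<1}|\psi|^4\ge c/(4s-1)$. Since $4s-1\le C(\gamma_*-\gamma)$, (ii) follows.

Now let $\gamma\ge\gamma_*$, so that $s\le1/4$ and $\psi\notin L^4$. Divergences of this kind are known for one-electron ions [6]. We must show that the singularity survives the electron repulsion. By Lemma 3,
$$\|\Gamma\psi-\psi\|^2\le\langle\psi,(1-\Gamma)\psi\rangle\to0,\qquad\|h_+\Gamma\psi\|^2\le\operatorname{Tr}h_+^2\Gamma\to0.$$
Thus $\Gamma\psi\to\psi$ in the graph norm of $d$. By (F3), the functions in the domain of $d$ that belong to $L^4$ form the closed subspace $H^1$, which does not contain $\psi$. Hence $\Gamma\psi\notin L^4$ for large $Z$. Since $|\Gamma\psi|^2\le\rho$ pointwise, $D=\infty$. The factor $H$ is positive by (16), which proves (iii). ∎

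### 3.4 Comparison with Earlier Results

For the scale-invariant complexity used in [3], (15) and (16) give
$$e^{S_r}D=\frac{64\,e^{S_0}}{27\pi^3}\,[\ln Z+B(\gamma)+o(1)].$$
This quantity grows without bound, but only logarithmically. The factor $Z^{1/3}$ in (15) comes from the exponent $2/3$ in the definition of $H$. With either definition, the ratio of the relativistic to the non-relativistic complexity is
$$1+\frac{B(\gamma)-B(0)+o(1)}{\ln Z}.$$

At intermediate distances, the non-relativistic density of [4] is asymptotically the Thomas-Fermi singularity multiplied by $\varepsilon=0.9748$. It therefore has the correct order of growth, but its coefficient of $Z\ln Z$ in $D$ is too small by the factor $\varepsilon^2\approx0.95$.

## 4. Conclusions

The increase of the statistical complexity with the atomic number has been proved, in the limit of large $Z$, for exact ground states with the full electron repulsion. The logarithm in (15) counts the length scales between the K shell and the Thomas-Fermi radius, each of which contributes equally to the disequilibrium.

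Relativity has been included to all orders in $\alpha Z$ within the no-pair model with a point nucleus. It leaves the leading term unchanged and determines the constant $B(\gamma)$. The enhancement $B(\gamma)-B(0)$ is positive for $\gamma$ close to $\sqrt{15}/4$ and diverges there. Its sign at smaller couplings has not been proved here, but that question is now reduced to an integral of known hydrogenic orbitals. At the physical value of $\alpha$ the threshold corresponds to $Z\approx132.7$, so the couplings of all known elements lie below it.
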